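\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\gf}{\mathbb F}
\newcommand{\fq}{\gf_q}
\newcommand{\ep}{\epsilon}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Partial difference sets from quadratic forms\\
without cyclotomic periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Feng, Wen, Xiang and Yin proved that the preimage of a semiprimitive
cyclotomic class under a nonsingular quadratic form of even dimension is a
partial difference set. Their proof rests on the explicit values of the
cyclotomic periods. We give a short proof in which a single change of
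variable takes the place of these values. We also show that the theorem can
be obtained by counting, with no characters.

\medskip
\noindent{\bf 2020 Mathematics Subject Classification:} 05E30, 05B10

\medskip
\noindent{\bf Keywords and Phrases:} Amorphic association scheme, bent
function, Frobenius automorphism, partial difference set, partial spread,
quadratic form, strongly regular graph.
\end{abstract}

\section{Introduction}

Let $D$ be a set of $k$ elements in an abelian group $G$ of order $v$. One
calls $D$ a $(v,k,\lambda,\mu)$ {\em partial difference set} (PDS) if a
nonidentity element of $G$ has $\lambda$ representations as a difference of
two members of $D$ when it lies in $D$, and $\mu$ such representations when
it does not. The PDS in this paper omit the identity and are closed under
inversion. For such sets the definition amounts to the equation
\begin{equation}\label{pds}
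D^2=(k-\mu)1+(\lambda-\mu)D+\mu G
\end{equation}
in the group ring $\mathbb Z[G]$, where a set stands for the sum of its
elements. It also amounts to the strong regularity of the Cayley graph of
$D$; see \cite{CK,Ma}. We shall be concerned with the parameters
\begin{equation}\label{par}
(v,k,\lambda,\mu)=
\bigl(N^2,\ (N-\ep)R,\ \ep N+R^2-3\ep R,\ R^2-\ep R\bigr),
\end{equation}
known as {\em Latin square type} for $\ep=1$ and {\em negative Latin square
type} for $\ep=-1$. The affine polar graphs are classical examples.

\begin{construction}[see \cite{CK}]\label{polar}
For $q$ odd, the vectors at which a nonsingular quadratic form on
$\fq^{2m}$ takes a nonzero square value make up a PDS in $(\fq^{2m},+)$.
\end{construction}

Feng, Wen, Xiang and Yin extended this from squares to higher powers. For a
divisor $e$ of $q-1$, the {\em cyclotomic classes of order $e$} are the
cosets in $\fq^*$ of the subgroup of $e$th powers. Each has $f=(q-1)/e$
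elements.

\begin{theorem}[{\cite[Theorem 1.2]{FWXY}}]\label{main}
Let $q$ be a power of a prime $p$, and suppose that $e\geq2$ divides both
$q-1$ and $p^j+1$ for some $j\geq0$. Let $Q$ be a nonsingular quadratic form
on $V=\fq^{2m}$, $m\geq1$. Put $\ep=1$ if $Q$ is hyperbolic and $\ep=-1$ if
$Q$ is elliptic. Then, for every cyclotomic class $C$ of order $e$,
\[D_C=\{x\in V\mid Q(x)\in C\}\]
is a PDS in $(V,+)$ with the parameters \eqref{par}, where $N=q^m$ and
$R=fq^{m-1}$.
\end{theorem}

The statement in \cite{FWXY} assumes that $q=p^{2j\gamma}$, where $j$ is the
least positive integer with $e\mid p^j+1$. This implies $e\mid q-1$, so the
wording above covers all of its cases, including $p=2$. It covers
Construction~\ref{polar} as well.

Our purpose is to give a simpler proof of Theorem~\ref{main}. In \cite{FWXY}
the hypothesis $e\mid p^j+1$ enters through the theorem on uniform cyclotomy
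\cite{BMW}, which evaluates the {\em cyclotomic periods}, that is, the sums
of an additive character over the classes. The authors compute the character
values of an auxiliary group ring element and of the quadric $Q=0$. They
then solve for the character values of one set $D_C$, separately in the two
cases of that theorem, and reach the other classes by scaling $Q$. Momihara
and Xiang \cite{MX} recover Theorem~\ref{main} from a more general lifting
construction. Their argument uses Gauss sums, the Davenport--Hasse formula,
and the known strong regularity of the semiprimitive cyclotomic graphs.

None of these results is needed. With $r=p^j$, the hypothesis says that
\begin{equation}\label{inv}
t^{r+1}C=C\qquad\text{for all }t\in\fq^*.
\end{equation}
Thus, inside a sum over $c\in C$, we may write $ct^r$ for $c/t$. Unlike
$1/t$, the function $t^r$ is additive, and so the one sum that has to be
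evaluated collapses by orthogonality. The resulting formula gives the size
and all the character values of $D_C$, for every class at once.

The use of additive characters and the completion of the square are taken
from \cite{FWXY}, and the sum just mentioned occurs in the proof of
\cite[Lemma 4.2]{MX}. The work closest to our treatment of it is that of Wang
and Fu \cite{WF}, who place Theorem~\ref{main}, for odd $p$, within the
theory of vectorial dual-bent functions. Their Theorems 2 and 3 produce PDS
when a certain permutation of $\fq^*$ attached to the function is the
identity, or fixes every class. For a quadratic form their permutation is
$t\mapsto t^{-1}$, which fixes every class only if $e\leq2$. In that language,
our observation is that the Frobenius map converts this permutation into
$t\mapsto t^{-r}$, which does fix every class. The Frobenius invariance of
the trace is, of course, also the starting point of the classical evaluation
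of semiprimitive Gauss sums.

A second construction in \cite{FWXY} uses weakly regular bent functions in
place of $Q$. It extends the ternary result of Tan, Pott and Feng
\cite{TPF}, and was found independently by Chee, Tan and Zhang \cite{CTZ}.
Both constructions give association schemes. Recall that a partition of the
nonidentity elements of $G$ into inverse-closed sets $A_1,\dots,A_d$ defines
an {\em association scheme} if the span of $1,A_1,\dots,A_d$ in
$\mathbb C[G]$ is closed under multiplication. The scheme is {\em amorphic}
if every coarser partition also defines one.

Section 2 contains the proof of Theorem~\ref{main}, followed by an
independent counting proof and the consequence for association schemes. In
Section 3 a similar change of variable gives the theorem on bent functions.

\section{Partial difference sets from quadratic forms and the Frobenius map}

We write $[P]$ for $1$ if the statement $P$ holds and for $0$ otherwise. We
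need two standard lemmas (compare \cite{Ma} and \cite[Theorem 3.2]{LS}), and
include their proofs.

\begin{lemma}\label{crit}
Let $G$ be an abelian group of order $N^2$, let $R$ be an integer, and let
$\ep=\pm1$. Suppose that $D$ consists of $(N-\ep)R$ nonidentity elements of
$G$, and that $\chi(D)=\sum_{x\in D}\chi(x)$ equals $-\ep R$ or
$\ep N-\ep R$ for every nonprincipal character $\chi$. Then $D$ is a PDS with
the parameters \eqref{par}.
\end{lemma}

\begin{proof}
Elements of $\mathbb C[G]$ are determined by their character values. Those
of $D$ are real, so $D$ is closed under inversion. Moreover
\[(D+\ep R)(D+\ep R-\ep N)=(R^2-\ep R)G,\]
since both sides take the value $(R^2-\ep R)N^2$ at the principal character
and $0$ at the others. This is \eqref{pds} for the parameters \eqref{par}.
\end{proof}

Let $Q$ be a nonsingular quadratic form on $V=\fq^{2m}$. As the dimension is
even, this means that the bilinear form $B(x,y)=Q(x+y)-Q(x)-Q(y)$ is
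nondegenerate. A hyperbolic form is an orthogonal sum of $m$ {\em hyperbolic
planes} $(\fq^2,\,xy)$. In an elliptic form, one of these planes is replaced
by the {\em norm plane} $(\gf_{q^2},\,x^{q+1})$; see \cite[Chapter 6]{LN}.

Put $\omega=\exp(2\pi i/p)$ and $\psi(a)=\omega^{\Tr(a)}$ for $a\in\fq$,
where $\Tr$ is the trace to $\gf_p$. Note that $\psi(a^p)=\psi(a)$. The
characters of $(V,+)$ are the maps $\chi_b(x)=\psi(B(b,x))$ with $b\in V$.

\begin{lemma}\label{quad}
For every $a\in\fq^*$ we have $\sum_{x\in V}\psi(aQ(x))=\ep q^m$.
\end{lemma}

\begin{proof}
The sum is multiplicative over orthogonal sums. A hyperbolic plane
contributes $\sum_{x,y}\psi(axy)=q$. The norm takes each nonzero value $q+1$
times, so the norm plane contributes $1+(q+1)(-1)=-q$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
Let $r=p^j$, fix $b\in V$, and put $s=-Q(b)$. Below, $t$ runs over $\fq^*$
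and $c$ over $C$. Orthogonality and completion of the square give
\[
q\,[Q(x)=c]=1+\sum_t\psi\Bigl(\frac{Q(x)-c}{t}\Bigr),
\qquad
\frac{Q(x)}{t}+B(b,x)=\frac{Q(x+tb)}{t}+st .
\]
Multiply the first identity by $\chi_b(x)$ and sum over $x$ and $c$. By the
second identity and Lemma~\ref{quad},
\[
q\,\chi_b(D_C)=fq^{2m}[b=0]+\ep q^m\sum_t\sum_c\psi(st-c/t).
\]
For each $t$, replace $c$ by $ct^{r+1}$, as \eqref{inv} allows. Since
$\psi(st)=\psi(s^rt^r)$, and $t^r$ runs over $\fq^*$ as $t$ does,
\[
\sum_t\sum_c\psi(st-c/t)
=\sum_c\sum_t\psi\bigl((s^r-c)t^r\bigr)
=q\,[s^r\in C]-f .
\]
Therefore
\begin{equation}\label{val}
\chi_b(D_C)=RN\,[b=0]-\ep R+\ep N\,[s^r\in C].
\end{equation}
For $b=0$ we have $s^r=0\notin C$, so $|D_C|=(N-\ep)R$. For $b\neq0$ the
value is $-\ep R$ or $\ep N-\ep R$. As $0\notin D_C$, Lemma~\ref{crit}
applies.
\end{proof}

\begin{remark}\label{unions}
Nothing beyond \eqref{inv} was used about $C$ in deriving \eqref{val}. Hence,
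for any $X\subseteq\fq$ with $t^{r+1}X=X$ for all $t\neq0$, the set
$D_X=Q^{-1}(X)$ satisfies
\begin{equation}\label{valX}
\chi_b(D_X)=|X|q^{2m-1}[b=0]-\ep|X|q^{m-1}+\ep q^m\,[(-Q(b))^r\in X].
\end{equation}
Removing the zero vector subtracts $[0\in X]$ from each value. By
Lemma~\ref{crit}, $D_X\setminus\{0\}$ is then a PDS with the parameters
\eqref{par}, where $N=q^m$ and $R=|X|q^{m-1}+\ep\,[0\in X]$. The choice
$X=\{0\}$ is the familiar example RT2 of \cite{CK}.
\end{remark}

The change of variable has a geometric meaning: in a hyperbolic plane, $D_C$
comes from a partial spread. This leads to a second proof, a little longer
than the first but free of characters. The subgroups $y=cx^r$ in it are
familiar from Andr\'e's translation planes \cite{An}, and the count in Step 1
is the usual one for partial spreads \cite[Theorem 2.2]{Ma}.

\begin{proof}[\bf Second proof of Theorem~\ref{main}]
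All quadratic spaces below are nonsingular of even dimension, and $Q$ denotes
the form on each. For such a space $W$ put $\tau_W=\sqrt{|W|}$ if it is
hyperbolic and $\tau_W=-\sqrt{|W|}$ if it is elliptic. We use the standard
formulas
\begin{equation}\label{count}
|\{w\in W\mid Q(w)=u\}|=\frac{|W|-\tau_W}{q}+\tau_W[u=0],
\qquad \tau_{U\perp W}=\tau_U\tau_W .
\end{equation}
The first is clear for the two planes. If it holds for $U$ and $W$, then by
convolution the count for $U\perp W$ is constant apart from an excess of
$\tau_U\tau_W$ at $u=0$. Both formulas follow.

For a nonzero vector $z$ of a space $U$, let $n_U(z)$ be the number of
$x\in U$ with $Q(x)\in C$ and $Q(x+z)\in C$. We claim that
\begin{equation}\label{claim}
n_U(z)-\frac{f^2|U|}{q^2}=\frac{\tau_U}{q}\cdot
\begin{cases}q-3f&\text{if }Q(z)\in C,\\ -f&\text{otherwise.}\end{cases}
\end{equation}
For $U=V$ this gives the required $\lambda$ and $\mu$, while \eqref{count}
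gives $k$.

{\em Step 1: \eqref{claim} holds in a hyperbolic plane.} By \eqref{inv},
$xy\in C$ if and only if $x\neq0$ and $y=cx^r$ for some $c\in C$. These points
are the nonzero elements of the $f$ subgroups $\{(x,cx^r)\mid x\in\fq\}$, any
two of which are complementary. If $z$ lies in none of the subgroups, each
ordered pair of distinct subgroups represents it once as a difference, so
$n_U(z)=f(f-1)$. If $z$ lies in one of them, it has $q-2$ representations
there and $(f-1)(f-2)$ from the others. Both values agree with \eqref{claim}.

{\em Step 2: for $z\in U$, \eqref{claim} holds in $U$ if and only if it holds
in $U\perp W$.} Let $M(u)$ count the $x\in U$ for which $Q(x)+u$ and
$Q(x+z)+u$ both lie in $C$. Then $M(0)=n_U(z)$. Also $\sum_uM(u)$ counts the
triples $(x,c,c')\in U\times C\times C$ with $B(x,z)+Q(z)=c'-c$, so it equals
$f^2|U|/q$. By \eqref{count},
\[
n_{U\perp W}(z)=\sum_{w\in W}M(Q(w))
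=\frac{f^2|U||W|}{q^2}+\tau_W\Bigl(n_U(z)-\frac{f^2|U|}{q^2}\Bigr).
\]
Thus adjoining $W$ multiplies both sides of \eqref{claim} by $\tau_W\neq0$.

{\em Step 3.} Given $0\neq z\in V$, choose $y\in V$ with $B(y,z)=1$. Adjoin a
hyperbolic plane $H$ and choose $h\in H$ with $Q(h)=-Q(y)$. Since
$Q(\alpha z+\beta(y+h))=\alpha(\alpha Q(z)+\beta)$, the vectors $z$ and $y+h$
span a hyperbolic plane $P$. Now \eqref{claim} holds for $z$ in $P$ by Step 1.
By Step 2 it holds in $P\perp P^\perp=V\perp H$, and hence in $V$.
\end{proof}

The next corollary is deduced in \cite{FWXY} from a theorem of van Dam
\cite{vD}. Since Remark~\ref{unions} already handles unions of classes, we can
check it directly.

\begin{corollary}[{\cite[Corollary 2.4]{FWXY}}]\label{amorphic}
Under the hypotheses of Theorem~\ref{main}, the $e$ sets $D_C$, together with
$D_{\{0\}}\setminus\{0\}$ when it is nonempty, define an amorphic association
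scheme on $V$.
\end{corollary}

\begin{proof}
Merge these sets in any way into a partition $A_1,\dots,A_d$. By
Remark~\ref{unions}, each $A_i$ is a PDS, and so is $A_i+A_l$ for $i\neq l$.
By \eqref{pds}, the elements $A_i^2$ and $2A_iA_l=(A_i+A_l)^2-A_i^2-A_l^2$ lie
in the span of $1,A_1,\dots,A_d$.
\end{proof}

\section{Partial difference sets from homogeneous bent functions}

Now let $p$ be odd, let $V=\gf_{p^{2m}}$, and put
$\chi_b(x)=\omega^{\Tr(bx)}$. In even dimension, the {\em weakly regular bent}
functions $F:V\to\gf_p$ are those for which
\begin{equation}\label{bent}
\sum_{x\in V}\omega^{F(x)+\Tr(bx)}=\ep p^m\omega^{F^*(b)}
\qquad\text{for all }b\in V,
\end{equation}
with a fixed sign $\ep$ and some function $F^*:V\to\gf_p$; see
\cite[(3.1)]{FWXY}. We write $D_X=F^{-1}(X)$.

The last assertion of the following theorem is \cite[Theorem 3.5]{FWXY},
where it is proved by group ring calculations that depend on $p$ modulo $4$.
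The version for general $X$ is also known \cite[Proposition 1]{WF}. The proof
below is close to the character arguments of \cite{WF}; we include it to show
that both constructions of \cite{FWXY} have the same explanation.

\begin{theorem}\label{bentthm}
Let $F$ satisfy \eqref{bent}. Suppose that $F(tx)=t^kF(x)$ for all
$t\in\gf_p$ and $x\in V$, where $k\geq1$ and $\gcd(k-1,p-1)=1$. Let
$X\subseteq\gf_p$ satisfy $t^kX=X$ for all $t\neq0$. Then
$D_X\setminus\{0\}$ is a PDS in $(V,+)$ with the parameters \eqref{par}, where
$N=p^m$ and $R=|X|p^{m-1}+\ep\,[0\in X]$. In particular, $X$ may be $\{0\}$,
the set of nonzero squares, or the set of nonsquares.
\end{theorem}

\begin{proof}
Let $t$ run over $\gf_p^*$, $c$ over $X$, and $x$ over $V$. As
$t\mapsto t^{1-k}$ permutes $\gf_p^*$, orthogonality gives
\begin{align*}
p\,\chi_b(D_X)-|X|p^{2m}[b=0]
&=\sum_{t,c,x}\omega^{t^{1-k}(F(x)-c)+\Tr(bx)}
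 =\sum_{t,c,x}\omega^{t(F(x)+\Tr(bx)-c)}\\
&=\ep p^m\sum_{t,c}\omega^{t(F^*(b)-c)}
 =\ep p^m\bigl(p\,[F^*(b)\in X]-|X|\bigr).
\end{align*}
For the second equality we replaced $(x,c)$ by $(tx,t^kc)$. For the third we
applied the automorphism $\omega\mapsto\omega^t$ of $\mathbb Q(\omega)$ to
\eqref{bent}.

The condition on $k$ forces $k$ to be even. This shows that the three sets
named in the theorem are admissible, and that $F(-x)=F(x)$. Since also
$F(0)=0$, the number
\[|D_{\{0\}}|=p^{2m-1}-\ep p^{m-1}+\ep p^m[F^*(0)=0]\]
is odd, and so $F^*(0)=0$. We have obtained \eqref{valX} with $q=p$ and with
$F^*(b)$ in place of $(-Q(b))^r$. Lemma~\ref{crit} now applies exactly as in
Remark~\ref{unions}.
\end{proof}

The proof of Corollary~\ref{amorphic} carries over unchanged.

\begin{corollary}[{\cite[Corollary 3.7]{FWXY}}]
Let $F$ be as in Theorem~\ref{bentthm}, and let $X$ range over $\{0\}$, the
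set of nonzero squares and the set of nonsquares of $\gf_p$. The nonempty
sets $D_X\setminus\{0\}$ define an amorphic association scheme on $V$.
\end{corollary}

\end{document}
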